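# ENTROPY AND A CRITERION FOR THE DISCRETE CENTRAL LIMIT THEOREM

Claude

*Autonomous unpublished manuscript*

We give a necessary and sufficient condition for the macroscopic increments of a sum of independent, nonidentically distributed integer-valued random variables to be asymptotically normal in total variation. The summands satisfy Lindeberg's condition, and either their atoms are bounded below or they are integer multiples of copies of one variable with a moment of order greater than two. No further restriction is placed on the size or arithmetic of their values. We prove that convergence in total variation is equivalent to the local limit theorem, and that both are equivalent to an explicit condition on the characteristic functions of the summands. The main step is an inequality: the min-entropy of a bounded number of independent copies of such a sum, added together, is at least the Shannon entropy of one copy. For atoms of mass at least $\delta$, the number of copies needed has exact order $\log(1/\delta)$. We also obtain a discrete Berry–Esseen bound in which no smoothness factor multiplies the Lyapunov ratio.

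**1. Introduction.** This paper asks when a sum $W=\xi_1+\cdots+\xi_n$ of independent integer-valued random variables is close to normal in total variation. For an integer-valued $X$ with mean $\mu$ and variance $\sigma^2\in(0,\infty)$, write $\varphi_X(\theta)=\mathbb Ee^{i\theta X}$ and

$$\gamma(k)=\mathbb P(k-1/2<Z\le k+1/2),\qquad Z\sim\mathcal N(\mu,\sigma^2),\quad k\in\mathbf Z.$$

The errors in the discrete central limit theorem and in the local limit theorem are, respectively,

$$D_{\rm TV}(X)=\frac12\sum_k|\mathbb P(X=k)-\gamma(k)|,\qquad D_{\rm loc}(X)=\sigma\max_k|\mathbb P(X=k)-\gamma(k)|.$$

Goldstein and Xia [9] used zero biasing to approximate $W$ by a law $\Psi(\mu,\sigma^2)$ which is within $O(1/\sigma)$ of $\gamma$. With $L=\sigma^{-3}\sum_i\mathbb E|\xi_i-\mathbb E\xi_i|^3$, their error is at most a constant multiple of

$$(1.1)\qquad L\cdot\sigma\max_i d_{\rm TV}\big(\mathcal L(W-\xi_i),\mathcal L(W-\xi_i+1)\big).$$

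Similar smoothness factors occur in [1, 2, 4, 7, 19]. These bounds give sufficient conditions. The coupling normally used to estimate the factor ([9], Proposition 4.4) requires summands that take neighboring values, so for a weighted sum of indicators it gives nothing unless some weights equal $\pm1$.

Necessary conditions are much less well understood. Prokhorov [17] settled the strong form of the local limit theorem for uniformly bounded summands; see [6] for expansions in that case. For large summands, Gamkrelidze [8] showed that asymptotic normality and equidistribution modulo each fixed integer do not suffice. Mukhin [15] gave arithmetic sufficient conditions, and the survey [21] describes the general problem as lacking a satisfactory solution. One classical necessary condition for the *local* theorem is $R(W)\to1$, where, with $W'$ an independent copy of $W$,

$$(1.2)\qquad R(W)=2\sqrt\pi\,\sigma\,\mathbb P(W=W')=\frac{\sigma}{\sqrt\pi}\int_{-\pi}^{\pi}\prod_{i=1}^n|\varphi_{\xi_i}(\theta)|^2\,d\theta .$$

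There is no evident reason for such a condition to be necessary in total variation. That distance ignores rare events, and rare events can make $R(W)$ exponentially large.

We show that it is nevertheless the right condition, once the limit theorem is required of every macroscopic increment, as in an invariance principle. For the summands described in the abstract, Theorem 4.2 states that

$$D_{\rm TV}\to0\ \text{for all increments}\iff D_{\rm loc}\to0\ \text{for all increments}\iff R\to1\ \text{for all increments}.$$

For a single sum, the equivalence holds up to a bounded convolution power (Corollary 4.3). We do not obtain an exact criterion for a single sum, or for completely arbitrary summands. Proposition 4.5 shows that the equivalence is false in both of those settings.

The proof rests on the inequality

$$(1.3)\qquad \max_k\mathbb P(W^{*m}=k)\le\frac1{2\pi}\int_{-\pi}^{\pi}|\varphi_W(\theta)|^m\,d\theta\le e^{-H(W)}.$$

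Here $W^{*m}$ is the sum of $m$ independent copies of $W$, $H$ is Shannon entropy, and $m$ depends neither on the number of summands nor on their sizes. For comparison, splitting $\mathcal L(W)$ into a normal part and a remainder gives only $\max_k\mathbb P(W^{*m}=k)\le\sigma^{-1}+D_{\rm TV}(W)^m$, which at a fixed error needs $m$ of order $\log\sigma$.

Entropies of different orders of one and the same weighted Bernoulli sum are compared by Jain, Sah and Sawhney [11] and by Li [13]. Such comparisons necessarily lose a multiplicative factor, whereas a local limit theorem tolerates only an additive constant. Related passages from $L^1$ to stronger norms occur in the work of Samorodnitsky [20] on the discrete cube and, with logarithmic losses, through the reverse Minkowski theorem [18] for Gaussian measures modulo lattices. Our tool is a reverse hypercontractive inequality. The notion and its tensorization are due to Borell [3]; see also [14].

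In Section 2 we recall the classical implications and reduce (1.3) to the construction of a suitable smoothing variable, which we call a companion. Companions are constructed in Section 3. Section 4 contains the limit theorems, the Berry–Esseen bound, the counterexamples, and an application to infinite convolutions on the line. Throughout, $C$ denotes an absolute constant whose value may change.

**2. Fourier conditions, entropy and companions.** Let $\gamma^0$ be the density of $\mathcal N(\mu,\sigma^2)$. For $\sigma\ge1$, bounds on its derivative give

$$(2.1)\qquad \sum_k|\gamma(k)-\gamma^0(k)|\le C/\sigma,\qquad \max_k|\gamma(k)-\gamma^0(k)|\le C/\sigma^2 .$$

By Poisson summation, for $|\theta|\le\pi$,

$$(2.2)\qquad \sum_k\gamma^0(k)e^{i\theta(k-\mu)}=e^{-\sigma^2\theta^2/2}+\rho(\theta),\qquad |\rho(\theta)|+|\rho'(\theta)|\le Ce^{-\sigma^2}.$$

Consequently,

$$(2.3)\qquad |\varphi_X(\theta)|\le2D_{\rm TV}(X)+e^{-\sigma^2\theta^2/2}+C/\sigma,\qquad|\theta|\le\pi,$$

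and this last bound is trivial when $\sigma<1$.

REMARK. All our results hold with $\Psi(\mu,\sigma^2)$ as the target in total variation, up to an additional error $O(1/\sigma)$. Indeed, when $\sigma\ge1$, some integer translate of a sum of independent indicators has mean $\mu$ and variance $\sigma^2$. It is within $C/\sigma$ of $\Psi(\mu,\sigma^2)$ by [9], Corollary 4.3, and within $C/\sigma$ of $\gamma$ by [4], Chapter 7.

For integer-valued $X_n$ with variances $\sigma_n^2\to\infty$, and $1\le j<\infty$, consider the conditions

$$({\rm F}_j)\qquad\lim_{K\to\infty}\limsup_{n\to\infty}\ \sigma_n\int_{K/\sigma_n\le|\theta|\le\pi}|\varphi_{X_n}(\theta)|^j\,d\theta=0,$$

$$({\rm F}_\infty)\qquad\lim_{K\to\infty}\limsup_{n\to\infty}\ \sup_{K/\sigma_n\le|\theta|\le\pi}|\varphi_{X_n}(\theta)|=0.$$

The following implications are classical; see [21].

LEMMA 2.1. *If $(X_n-\mathbb EX_n)/\sigma_n$ converges in law to $\mathcal N(0,1)$, then*

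$$({\rm F}_1)\Rightarrow D_{\rm loc}(X_n)\to0\Rightarrow R(X_n)\to1\Leftrightarrow({\rm F}_2)\Rightarrow D_{\rm TV}(X_n)\to0\Rightarrow({\rm F}_\infty).$$

PROOF. By (2.1) we may work with $d_n(k)=\mathbb P(X_n=k)-\gamma^0(k)$. The characteristic functions of the standardized variables converge uniformly on compact sets. Hence (2.2) and $({\rm F}_j)$ imply $\sigma_n\int_{-\pi}^\pi|\hat d_n|^j\to0$.

For $j=1$, Fourier inversion gives $D_{\rm loc}\to0$. For $j=2$, Parseval's identity gives $\sigma_n\sum_kd_n(k)^2\to0$. Using the Cauchy–Schwarz inequality on $|k-\mathbb EX_n|\le K\sigma_n$ and Chebyshev's inequality elsewhere, we get $D_{\rm TV}\to0$.

If $D_{\rm loc}\to0$, then again $\sigma_n\sum_kd_n(k)^2\to0$. Since $2\sqrt\pi\sigma_n\sum_k\gamma^0(k)^2\to1$, it follows that $R\to1$. The contribution of $|\theta|\le K/\sigma_n$ to $R$ tends to $\pi^{-1/2}\int_{-K}^Ke^{-u^2}du$, so $R\to1$ is equivalent to $({\rm F}_2)$. The last implication follows from (2.3). □

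To go backward along this chain, we use the Rényi entropy

$$H_\alpha(X)=\frac1{1-\alpha}\log\sum_k\mathbb P(X=k)^\alpha,\qquad0<\alpha<1,$$

which is at least $H(X)$. For a positive random variable $T$ and $q\ne0$, put $\|T\|_q=(\mathbb ET^q)^{1/q}$; this is nondecreasing in $q$. Write $P_Yf(x)=\mathbb Ef(x+Y)$. Let $\mathcal F_0$ be the class of bounded functions $f:\mathbf Z\to(0,\infty)$. For a set $J$ of positive integers and $\lambda\ge0$, let

$$\mathcal F(J,\lambda)=\{f\in\mathcal F_0: f(z\pm y)\le e^\lambda f(z)\text{ for all }z\in\mathbf Z,\ y\in J\}.$$

The choice $J=\varnothing$ gives $\mathcal F_0$.

DEFINITION 2.2. Let $X$ and $Y$ be independent and integer-valued, and let $0<p\le1/2$. We call $Y$ a *$p$-companion of $X$ on $\mathcal F$* if

$$(2.4)\qquad\|P_Yf(X)\|_{-p}\ge\|f(X+Y)\|_p\qquad\text{for all }f\in\mathcal F.$$

When $\mathcal F=\mathcal F_0$, the class is not mentioned.

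Thus, if a set is reached by $X+Y$ even with small probability, it is reached by $x+Y$ with at least a fixed power of that probability, up to a constant, for most values $x$ of $X$. The property is preserved when $p$ is decreased.

LEMMA 2.3. *Let $X_1,Y_1,\dots,X_n,Y_n$ be independent and let $\mathcal F=\mathcal F(J,\lambda)$. If each $Y_i$ is a $p$-companion of $X_i$ on $\mathcal F$, then $\sum_iY_i$ is a $p$-companion of $\sum_iX_i$ on $\mathcal F$.*

PROOF. It suffices to take $n=2$. If $f\in\mathcal F$, then all translates of $f$ belong to $\mathcal F$, and so does $g(z)=\|f(z+X_2+Y_2)\|_p$. The functional $\|\cdot\|_{-p}$ is concave on positive variables, by the reverse Minkowski inequality. Hence, for every $x$,

$$\|P_{Y_1+Y_2}f(x+X_2)\|_{-p}\ge\sum_y\mathbb P(Y_1=y)\,\|P_{Y_2}f(x+y+X_2)\|_{-p}\ge P_{Y_1}g(x).$$

Substituting $X_1$ for $x$, we obtain

$$\|P_{Y_1+Y_2}f(X_1+X_2)\|_{-p}\ge\|P_{Y_1}g(X_1)\|_{-p}\ge\|g(X_1+Y_1)\|_p,$$

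and the last expression equals $\|f(X_1+Y_1+X_2+Y_2)\|_p$. □

LEMMA 2.4. *If $Y$ is a $p$-companion of $X$ and $\alpha=1/(1+p)$, then*

$$\frac1{2\pi}\int_{-\pi}^\pi|\varphi_X(\theta)\varphi_Y(\theta)|^{1/p}\,d\theta\le e^{-H_\alpha(X)}.$$

PROOF. Let $w$ and $q$ be the probability functions of $X$ and $X+Y$. Put $s=1/(1-p)\in(1,2]$ and $Q=\sum_zq(z)^s$. Choose a strictly positive $f\ge q^s$ with $\sum_zf(z)=Q+\varepsilon$, and let $h=P_Yf$. Then $\sum_xh(x)=Q+\varepsilon$.

Since $1+sp=s$, we have $\mathbb Ef(X+Y)^p\ge Q$, so (2.4) gives $\mathbb Eh(X)^{-p}\le1/Q$. As $p\alpha=1-\alpha$, Hölder's inequality yields

$$\sum_xw(x)^\alpha=\sum_x\big(w(x)h(x)^{-p}\big)^\alpha h(x)^{1-\alpha}\le Q^{-\alpha}(Q+\varepsilon)^{1-\alpha}.$$

Letting $\varepsilon\downarrow0$ gives $e^{H_\alpha(X)}\le Q^{1-1/p}$. The exponent conjugate to $s$ is $1/p$, so the Hausdorff–Young inequality bounds the integral in the statement by $Q^{1/(sp)}=Q^{1/p-1}$. □

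**3. Construction of companions and the entropy inequality.** In view of Lemma 2.4, we need a companion $Y$ of $W$ for which $|\varphi_Y|$ is at least a fixed power of $|\varphi_W|$. For slowly varying test functions, one independent copy of $W$ is enough. Primes denote independent copies.

LEMMA 3.1. *If $J$ contains all positive values of $X-X'$, then $X'$ is a $1/5$-companion of $X$ on $\mathcal F(J,1/16)$.*

PROOF. Put $p=1/5$ and $T=f(X+X')$, and normalize $f$ so that $\mathbb ET=1$. Changing either $X$ or $X'$ changes $T$ by a factor of at most $e^{1/16}$. Hence $T$ takes values in an interval $[a,b]$ with $a\le1\le b$ and $b/a\le e^{1/8}$.

Let $v=\operatorname{Var}T$ and $G=\mathbb E(T\mid X)$. The variables $\mathbb E(T\mid X)-1$ and $\mathbb E(T\mid X')-1$ have the same law and are projections of $T-1$ onto orthogonal subspaces. Therefore $\operatorname{Var}G\le v/2$. Taylor's theorem on $[a,b]$ now gives

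$$\mathbb EG^{-p}\le1+\frac{p(1+p)}4a^{-p-2}v,\qquad\mathbb ET^p\le1-\frac{p(1-p)}2b^{p-2}v.$$

The ratio of the first coefficient of $v$ to the absolute value of the second is

$$\tfrac34\,b^{2-p}a^{-2-p}\le\tfrac34(b/a)^{2+p}\le\tfrac34e^{11/40}<1.$$

Thus $\mathbb EG^{-p}\,\mathbb ET^p\le1$, which is (2.4). □

An arbitrary test function becomes slowly varying after it is smoothed and raised to a small power. This gives the first construction.

LEMMA 3.2. *Let $W=\sum_{i=1}^n\xi_i$ have independent integer-valued summands, and set*

$$\nu(y)=\sum_{i=1}^n\mathbb P(|\xi_i-\xi_i'|=y),\qquad J=\{y\ge1:\nu(y)>0\}.$$

*Suppose that $\nu\ge\tau$ on $J$, where $0<\tau\le1$. Then $W$ has a $p$-companion $Y$ with $1/p=80\log(4/\tau)$ and $|\varphi_Y|\ge|\varphi_W|^3$.*

PROOF. The set $J$ is finite because $\sum_y\nu(y)\le n$. Put $u=\tau/4$ and $\ell=\log(1/u)$. Let $G_y$, $y\in J$, be independent, with $\mathbb P(G_y=k)$ proportional to $u^{|k|}$ on $\mathbf Z$. Define

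$$V=\sum_{y\in J}yG_y,\qquad Y=W'+V,$$

with $W$, $W'$ and $V$ independent. Since $2u/(1-u)^2\le\tau$,

$$\varphi_V(\theta)=\prod_{y\in J}\Big(1+\frac{2u(1-\cos y\theta)}{(1-u)^2}\Big)^{-1}\ge\exp\Big(-\sum_{y\in J}\nu(y)(1-\cos y\theta)\Big).$$

The right side equals $\prod_i\exp(|\varphi_{\xi_i}(\theta)|^2-1)$, which is at least $|\varphi_W(\theta)|^2$. Hence $|\varphi_Y|\ge|\varphi_W|^3$.

Now let $f\in\mathcal F_0$. Shifting $G_y$ by one changes its probabilities by a factor of at most $e^\ell$, so $P_Vf\in\mathcal F(J,\ell)$. With $t=1/(16\ell)<1$, the function $F=(P_Vf)^t$ therefore lies in $\mathcal F(J,1/16)$. By Lemmas 3.1 and 2.3, $W'$ is a $1/5$-companion of $W$ on that class. Using Jensen's inequality in the first and last steps,

$$\begin{aligned}\|P_Yf(W)\|_{-t/5}&\ge\|P_{W'}F(W)\|_{-1/5}^{1/t}\ge\|F(W+W')\|_{1/5}^{1/t}\\&=\|P_Vf(W+W')\|_{t/5}\ge\|f(W+Y)\|_{t/5}.\end{aligned}$$

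Since $t/5=p$, the proof is complete. □

For summands with infinite support we use a compound Poisson companion.

LEMMA 3.3. *Let $\eta$ be integer-valued, with $\mathbb E|\eta|^{2+\varepsilon}<\infty$ for some $\varepsilon>0$. Then, for some $p\in(0,1/2]$ and $c<\infty$, $\eta$ has a $p$-companion $Y$ with $|\varphi_Y|\ge|\varphi_\eta|^c$.*

PROOF. We may assume that $\eta$ is not constant. Let $w$ be its probability function; below, $x$ and $x'$ range over its support. Fix $p\in(0,1/2]$ with $p<\varepsilon/(3+\varepsilon)$, and put $v=w^{1-p}\ge w$. By Hölder's inequality,

$$(3.1)\qquad\sum_xv(x)(1+|x|)^2\le\big(\mathbb E(1+|\eta|)^{2+\varepsilon}\big)^{1-p}\Big(\sum_x(1+|x|)^{2+\varepsilon-\varepsilon/p}\Big)^p<\infty.$$

Fix a point $x_0$ of the support, and set

$$a=w(x_0),\qquad B=\sum_xv(x)\ge1,\qquad s_0=\frac{ap}{64},\qquad K=\frac{4B^{1+1/p}}{as_0}.$$

Let $Y=\sum_{x\ne x'}(x'-x)N_{x,x'}$, where the $N_{x,x'}$ are independent Poisson variables with means $Kv(x)v(x')$. Almost surely, only finitely many of them are nonzero.

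Given $f\in\mathcal F_0$, put $g=P_Y\sqrt f$ and $h=P_Yf$, and normalize $f$ so that $\mathbb Eg(\eta)=1$. Then $\|f(\eta+Y)\|_p\le\|f(\eta+Y)\|_{1/2}=1$, so it suffices to prove that $\mathbb Eh(\eta)^{-p}\le1$.

The Stein–Chen identity for the Poisson law gives

$$\operatorname{Cov}\big(\sqrt{f(x+Y)},N_{x,x'}\big)=Kv(x)v(x')\big(g(x')-g(x)\big).$$

Bessel's inequality, applied to the standardized variables $N_{x,x'}$ with $x$ fixed, therefore yields

$$(3.2)\qquad h(x)\ge g(x)^2+Kv(x)S_x,\qquad S_x=\sum_{x'}v(x')\big(g(x')-g(x)\big)^2.$$

Put $S=\sum_xv(x)(g(x)-1)^2$. Jensen's inequality gives $S_x\ge(g(x)-1)^2$, and hence

$$S\le2S_x+2B(g(x)-1)^2\le4BS_x.$$

If $S\ge s_0$, then (3.2) gives $h(x)\ge B^{1/p}w(x)$ for all $x$, and $\mathbb Eh(\eta)^{-p}\le1$ follows.

Suppose that $S<s_0$. For every $x$,

$$(3.3)\qquad h(x)^{-p}\le1-2p(g(x)-1)+8w(x)^{-p}(g(x)-1)^2.$$

When $g(x)\ge1/2$, this holds because Taylor's theorem bounds $g(x)^{-2p}$ by the right side. When $g(x)<1/2$, it holds because (3.2) gives $h(x)\ge Kw(x)/4\ge w(x)$.

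At $x_0$ there is a further gain. We have $(g(x_0)-1)^2\le S/a<1/4$ and $h(x_0)\ge g(x_0)^2+S/s_0$, where the last expression is at most 4. The derivative of $t^{-p}$ is at most $-p/8$ on $(0,4]$. So we may subtract $pS/(8s_0)$ from the right side of (3.3) at $x=x_0$. Averaging with respect to $w$ gives

$$\mathbb Eh(\eta)^{-p}\le1+8S-\frac{apS}{8s_0}=1.$$

It remains to compare characteristic functions. Let $d$ be the greatest common divisor of the differences $x'-x$. The variable $Y$ is symmetric. By (3.1) and the inequality $1-\cos jt\le j^2(1-\cos t)$, we have $-\log\varphi_Y(\theta)\le c_1(1-\cos d\theta)$ for some finite $c_1$. On the other hand, $d$ is a finite integer combination of differences $x'-x$. Subadditivity of $|\sin|$ therefore gives $1-\cos d\theta\le c_2(1-|\varphi_\eta(\theta)|^2)$ for some finite $c_2$. Hence $\varphi_Y\ge|\varphi_\eta|^{2c_1c_2}$. □

DEFINITION 3.4. A family of laws on $\mathbf Z$ is *tame* if it is contained in a finite union of families of the following two types:

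(A) all laws whose atoms have mass at least $\delta$, for a fixed $\delta\in(0,1/2]$;

(B) all laws $\mathcal L(a\eta)$, $a\in\mathbf Z$, for a fixed integer-valued $\eta$ with a finite moment of some order greater than two.

THEOREM 3.5. *For every tame family there are $p\in(0,1/2]$ and a positive integer $m$ such that every finite sum $W$ of independent variables with laws in the family satisfies*

$$(3.4)\qquad\frac1{2\pi}\int_{-\pi}^\pi|\varphi_W(\theta)|^m\,d\theta\le e^{-H_\alpha(W)}\le e^{-H(W)},\qquad\alpha=\frac1{1+p}.$$

*For type* (A), *one may take $1/p=240\log(1/\delta)$ and $m=\lceil960\log(1/\delta)\rceil$.*

PROOF. For type (A), every nonzero $\nu(y)$ is at least $2\delta^2\ge4\delta^3$. Apply Lemma 3.2 with $\tau=4\delta^3$, and then Lemma 2.4. This gives (3.4) for every $m\ge4/p$.

For type (B), let $Y$ be given by Lemma 3.3. Then $aY$ is a $p$-companion of $a\eta$, and $|\varphi_{aY}|\ge|\varphi_{a\eta}|^c$. By Lemma 2.3, $W$ has a $p$-companion whose characteristic function is at least $|\varphi_W|^c$ in modulus. Lemma 2.4 gives (3.4) for $m\ge(1+c)/p$.

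For a finite union, group the summands by family and add the companions of the groups. Lemmas 2.3 and 2.4 apply with the smallest $p$ and the largest $c$, where $c=3$ for type (A). □

REMARK. For type (A), the proof uses only the group structure of $\mathbf Z$. Thus (3.4) holds with the same $p$ and $m$ on every countable abelian group, with the integral taken against normalized Haar measure on the dual. In particular, on $\mathbf Z^d$ the constants do not depend on $d$.

**4. Entropy and approximation theorems.** From here through Theorem 4.4, all summands have laws in a fixed tame family, and $p$ and $m$ are as in Theorem 3.5. The first result shows that any overlap with the normal law controls a Fourier integral.

THEOREM 4.1. *If $W$ is a sum of independent variables, with variance $\sigma^2>0$, then*

$$\sigma\int_{-\pi}^\pi|\varphi_W(\theta)|^m\,d\theta\le\sqrt{2\pi}\,\big(1-D_{\rm TV}(W)\big)^{-1-1/p}.$$

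PROOF. The numbers $u(k)=\mathbb P(W=k)\wedge\gamma(k)$ sum to $1-D_{\rm TV}(W)$, and none exceeds $1/(\sigma\sqrt{2\pi})$. Hence

$$\sum_k\mathbb P(W=k)^\alpha\ge\sum_ku(k)^\alpha\ge\big(1-D_{\rm TV}(W)\big)(\sigma\sqrt{2\pi})^{1-\alpha}.$$

Now use (3.4) and $1/(1-\alpha)=1+1/p$. □

Consider a triangular array $(\xi_{n,i})$, independent within rows, whose row sums have variances $\sigma_n^2\to\infty$. For $0\le s<t\le1$, let $W_n(s,t)$ be the sum of those $\xi_{n,i}$ for which

$$s\sigma_n^2<\sum_{j\le i}\operatorname{Var}\xi_{n,j}\le t\sigma_n^2.$$

THEOREM 4.2. *If the array satisfies Lindeberg's condition, the following are equivalent:*

(i) $D_{\rm TV}(W_n(s,t))\to0$ *for all $s<t$;*

(ii) $D_{\rm loc}(W_n(s,t))\to0$ *for all $s<t$;*

(iii) $R(W_n(s,t))\to1$ *for all $s<t$;*

(iv) *the sequence $W_n(s,t)$ satisfies* $({\rm F}_1)$ *for all $s<t$.*

PROOF. By Lindeberg's condition, $W_n(s,t)$ has variance asymptotic to $(t-s)\sigma_n^2$ and is asymptotically normal. Lemma 2.1 therefore gives (iv) ⇒ (ii) ⇒ (iii) ⇒ (i).

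Assume (i). Divide $(s,t]$ into $m+1$ equal intervals, and let $\varphi_{n,0},\dots,\varphi_{n,m}$ be the characteristic functions of the corresponding increments. With $E=\{K/\sigma_n\le|\theta|\le\pi\}$, Hölder's inequality gives

$$\sigma_n\int_E|\varphi_{W_n(s,t)}|\le\sup_E|\varphi_{n,0}|\cdot\prod_{j=1}^m\Big(\sigma_n\int_{-\pi}^\pi|\varphi_{n,j}|^m\Big)^{1/m}.$$

By (i) and Theorem 4.1, the upper limit of the product is at most $\sqrt{2\pi(m+1)/(t-s)}$. By (i) and (2.3), the upper limit of the supremum is at most $\exp\{-(t-s)K^2/(2m+2)\}$. Letting $K\to\infty$ proves (iv). □

REMARK. By independence, (i) says that the joint law of any fixed finite set of disjoint increments is close in total variation to that of rounded Gaussian increments. By (1.2), condition (iii) is explicit in the laws of the summands and involves only their symmetrizations. For weighted fair coins, it says that in each macroscopic block of weights, the number of pairs of subsets with equal sums is asymptotically as small as the central limit theorem permits.

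Prokhorov [16] proved that a fixed law on the line with finite variance obeys the central limit theorem in total variation exactly when some convolution power is not singular. The next result is a lattice counterpart for varying laws.

COROLLARY 4.3. *Let $W_n$ be sums of independent variables, asymptotically normal after standardization, with variances tending to infinity.*

(a) *If $\limsup_nD_{\rm TV}(W_n)<1$ and* $({\rm F}_\infty)$ *holds, then $D_{\rm loc}(W_n^{*r})\to0$ for every fixed $r\ge m+1$. In particular, this conclusion holds whenever $D_{\rm TV}(W_n)\to0$.*

(b) *The following are equivalent: $D_{\rm TV}(W_n^{*r})\to0$ for some $r$; $D_{\rm loc}(W_n^{*r})\to0$ for some $r$; $W_n$ satisfies* $({\rm F}_j)$ *for some finite $j$.*

PROOF. In (a), Theorem 4.1 and $({\rm F}_\infty)$ together imply $({\rm F}_{m+1})$. Hence $W_n^{*r}$ satisfies $({\rm F}_1)$, and Lemma 2.1 applies. For (b), if $D_{\rm TV}(W_n^{*r})\to0$, the same argument applied to $W_n^{*r}$ shows that $W_n$ satisfies $({\rm F}_{r(m+1)})$. The other implications follow from Lemma 2.1. □

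We turn to rates. Crude approximations for groups of summands combine to give the classical Berry–Esseen term, without the smoothness factor in (1.1), plus a remainder that is geometric in the number of groups.

THEOREM 4.4. *Let $W=\sum_i\xi_i$ have independent summands, variance $\sigma^2$ and Lyapunov ratio $L\le1/15$. Suppose that the summands are divided into $r\ge m+1$ groups, whose sums $W_1,\dots,W_r$ satisfy*

$$\operatorname{Var}W_j\ge\frac{\sigma^2}{2r},\qquad\varepsilon:=\max_jD_{\rm TV}(W_j)\le\frac12.$$

*Put $E=\{(4L\sigma)^{-1}\le|\theta|\le\pi\}$ and $\omega=\max_j\sup_E|\varphi_{W_j}|$. Then $\omega\le2\varepsilon+C\sqrt r\,L$, and*

$$D_{\rm TV}(W)+D_{\rm loc}(W)\le CL+C\,2^{1/p}\,r\,\omega^{r-m-1}.$$

*If the $W_j$ are identically distributed, then also $D_{\rm TV}(W)\ge\omega^r/2-CL$.*

PROOF. Write $\bar\xi_i=\xi_i-\mathbb E\xi_i$, $\sigma_i^2=\mathbb E\bar\xi_i^2$ and $\beta_i=\mathbb E|\bar\xi_i|^3$. As $\xi_i-\xi_i'$ is an integer, $2\sigma_i^2\le\mathbb E|\xi_i-\xi_i'|^3\le8\beta_i$. Hence $1/\sigma\le4L$. The bound on $\omega$ and the lower bound on $D_{\rm TV}(W)$ now follow from (2.3), applied on $E$ to $W_j$ and to $W$, respectively.

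Let $\mu=\mathbb EW$, let $\psi$ be the characteristic function of $W-\mu$, and put $\chi(\theta)=\psi(\theta)-e^{-\sigma^2\theta^2/2}$. We use Fourier inversion for $D_{\rm loc}$. For $D_{\rm TV}$ we use the Cauchy–Schwarz inequality with weight $1+(k-\mu)^2/\sigma^2$, followed by Parseval's identity. With (2.1) and (2.2), this gives

$$(4.1)\qquad D_{\rm TV}(W)+D_{\rm loc}(W)\le C\big(\sigma\|\chi\|_{L^1}+\sigma^{1/2}\|\chi\|_{L^2}+\sigma^{-1/2}\|\chi'\|_{L^2}+\sigma^{-1}\big),$$

where the norms are over $[-\pi,\pi]$.

First let $|\theta|\le(4L\sigma)^{-1}$, where the estimates are standard. Let $\psi_i$ be the characteristic function of $\bar\xi_i$. If $\sigma_i>0$, let $\bar\xi_i^*$ have the zero biased law [5], for which $\mathbb E|\bar\xi_i^*|=\beta_i/(2\sigma_i^2)$. Then $\psi_i'(\theta)=-\sigma_i^2\theta\,\mathbb E\exp(i\theta\bar\xi_i^*)$, and so

$$|\psi_i'(\theta)+\sigma_i^2\theta\psi_i(\theta)|\le\tfrac32\beta_i\theta^2.$$

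Symmetrization gives $|\psi_l(\theta)|^2\le\exp(-\sigma_l^2\theta^2+\frac43\beta_l|\theta|^3)$. Also $\sigma_i^2\le L^{2/3}\sigma^2\le\sigma^2/6$. Hence $\prod_{l\ne i}|\psi_l(\theta)|\le e^{-\sigma^2\theta^2/4}$, and

$$|\chi'(\theta)+\sigma^2\theta\chi(\theta)|\le\tfrac32L\sigma^3\theta^2e^{-\sigma^2\theta^2/4}.$$

Integrating from $\chi(0)=0$, we obtain

$$|\chi(\theta)|\le L|\sigma\theta|^3e^{-\sigma^2\theta^2/4},\qquad|\chi'(\theta)|\le2L\sigma\big(|\sigma\theta|^2+|\sigma\theta|^4\big)e^{-\sigma^2\theta^2/4}.$$

This range therefore contributes at most $CL$ to (4.1). The same is true of the Gaussian term on $E$, since $|\sigma\theta|\ge1/(4L)$ there.

It remains to bound $\psi$ and $\psi'$ on $E$. Put $\Pi_j=\prod_{l\ne j}|\varphi_{W_l}|$ and $A=2^{2+1/p}\sqrt{\pi r}$. Apply Hölder's inequality and Theorem 4.1 to $m$ of the factors of $\Pi_j$, and bound the others by $\omega$. This gives

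$$\int_E\Pi_j\le\frac A\sigma\,\omega^{r-m-1},\qquad\int_E\Pi_j^2\le\frac A\sigma\,\omega^{2(r-m-1)}.$$

Finally, $|\psi|\le\Pi_1$ and $|\psi'|\le\sum_j(\operatorname{Var}W_j)^{1/2}\,\Pi_j$, where $\sum_j(\operatorname{Var}W_j)^{1/2}\le\sigma\sqrt r$. The remaining contribution to (4.1) is thus at most $C(A+\sqrt{rA})\,\omega^{r-m-1}$, as required. □

The next result shows that the increments in Theorem 4.2 and the powers in Corollary 4.3 are needed, that the order $\log(1/\delta)$ is optimal, and that tameness cannot simply be omitted.

PROPOSITION 4.5. (a) *For each $\delta\in(0,1/2]$ there is a Lindeberg array of integer multiples of independent indicators of mean $\delta$ whose row sums satisfy*

$$D_{\rm TV}(W_n^{*r})\to0\quad\text{for every }r\ge1,\qquad D_{\rm loc}(W_n^{*r})\to\infty\quad\text{for }1\le r\le\log(1/\delta).$$

(b) *There is a Lindeberg array of integer multiples of independent indicators, with indicator means tending to zero, which satisfies* (i) *but not* (ii) *of Theorem 4.2.*

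PROOF. (a) Let $\lambda=-\log(1-\delta)$, and let $h=\delta\log(1/\delta)+(1-\delta)\lambda$ be the entropy of one indicator. Since $\lambda\le\delta/(1-\delta)$,

$$h/\lambda\ge(1-\delta)\big(1+\log(1/\delta)\big)>\log(1/\delta).$$

Choose $c$ and $c'$ with $\lambda\log(1/\delta)<c<c'<h$, and set $N=\lceil e^{cn}\rceil$. Let $I=(I_1,\dots,I_n)$ be a vector of independent indicators of mean $\delta$. By the law of large numbers, the set $T=\{x:\mathbb P(I=x)\le e^{-c'n}\}$ satisfies $\mathbb P(I\in T)\to1$.

We use the hashing argument for random subset sums [10]. Choose $a_1,\dots,a_n$ independently and uniformly from $\{0,\dots,N-1\}$. Given these weights, put

$$u(k)=\mathbb P\Big(I\in T,\ \sum_ia_iI_i\equiv k \bmod N\Big).$$

Two distinct vectors in $\{0,1\}^n$ have congruent weighted sums with probability $1/N$. Therefore

$$\mathbb E\sum_{k=0}^{N-1}\big(u(k)-\mathbb P(I\in T)/N\big)^2\le\sum_{x\in T}\mathbb P(I=x)^2\le e^{-c'n}.$$

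Since $Ne^{-c'n}\to0$, the Cauchy–Schwarz inequality lets us fix weights for which $A=\sum_ia_iI_i$, reduced modulo $N$, is within $o(1)$ of uniform in total variation.

Let $W_n=A+NB$, where $B$ is a sum of $n^3$ further independent indicators of mean $\delta$. All summands are bounded by $N$, and the standard deviation has order $Nn^{3/2}$, so Lindeberg's condition holds.

Fix $r$ and write $A^{*r}=A_0+NA_1$, with $0\le A_0<N$ and $0\le A_1\le rn$. By unimodality, shifting $B^{*r}$ by at most $rn$ changes its law by $O(n^{-1/2})$ in total variation. Hence $W_n^{*r}$ is within $o(1)$ of $U+NB^{*r}$, where $U$ is independent and uniform on $\{0,\dots,N-1\}$. The means and standard deviations of these two variables differ by $o(Nn^{3/2})$. The de Moivre–Laplace theorem now gives $D_{\rm TV}(W_n^{*r})\to0$.

On the other hand,

$$\max_k\mathbb P(W_n^{*r}=k)\ge e^{-r\lambda n}\max_k\mathbb P(B^{*r}=k).$$

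After multiplication by the standard deviation of $W_n^{*r}$, the right side has order $e^{(c-r\lambda)n}$. This diverges when $r\le\log(1/\delta)$.

(b) For each $j\ge1$, apply (a) with $\delta=e^{-j}$. Take $V_j=W_n$ with $n$ so large that $N^2\le\operatorname{Var}V_j$, $D_{\rm loc}(V_j^{*j})\ge j$, and $D_{\rm TV}(V_j^{*l})\le1/j$ for all $l\le j$. Let row $j$ consist of $j$ consecutive independent copies of the summands of $V_j$. Then Lindeberg's condition holds and (ii) fails.

The increment over $(s,t]$ has the law of $V_j^{*l}$, with $l\sim(t-s)j$, plus an independent remainder of variance at most $2\operatorname{Var}V_j$. Changing the mean and standard deviation of a normal law by $o(\sigma)$ changes it by $o(1)$ in total variation. Conditioning on the remainder therefore proves (i). □

Since the constants in (3.4) do not depend on scale, the inequality passes to the real line.

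COROLLARY 4.6. *Let $X=\sum_{i\ge1}\zeta_i$ be an almost surely convergent series of independent discrete real variables whose atoms have mass at least $\delta\in(0,1/2]$. If $X$ has a density, then $\varphi_X\in L^m(\mathbb R)$ for $m=\lceil960\log(1/\delta)\rceil$, so $X^{*m}$ has a bounded continuous density. Consequently, some convolution power of $\mathcal L(X)$ is absolutely continuous if and only if $\varphi_X\in L^j(\mathbb R)$ for some finite $j$.*

PROOF. Let $f$ be the density of $X$, and let $U$ be independent and uniform on $[0,1]$. For positive integers $j,n,l$, put $K=j2^l$ and

$$W=\sum_{i\le n}\lfloor K\zeta_i\rfloor+\sum_{b=0}^{l-1}2^bI_b,$$

where the $I_b$ are independent fair indicators. These summands are of type (A). The variable $(W+U)/K$ has the same law as $K^{-1}\sum_{i\le n}\lfloor K\zeta_i\rfloor+U/j$. By Scheffé's lemma, this converges in total variation to $X+U/j$ as $l\to\infty$ and then $n\to\infty$. In turn, $X+U/j$ converges in total variation to $X$ as $j\to\infty$.

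We can therefore choose such variables $W_j$, with scales $K_j\to\infty$, so that the densities $f_j$ of $(W_j+U)/K_j$ converge to $f$ in $L^1$. Passing to a subsequence, they also converge almost everywhere. After rescaling, (3.4) reads

$$\frac1{2\pi}\int_{-\pi K_j}^{\pi K_j}|\varphi_{W_j}(t/K_j)|^m\,dt\le\Big(\int f_j^\alpha\Big)^{-1/(1-\alpha)}.$$

Fatou's lemma, applied to both integrals, gives $\varphi_X\in L^m(\mathbb R)$. For the last assertion, apply this result to $X^{*r}$, and use Fourier inversion for the converse. □

REMARK. For self-similar measures, integrability of some power of $|\varphi_X|$ follows from the theorem of Kittle and Kogler [12] that the density lies in $L^q$ for some $q>1$. Corollary 4.6 requires no self-similarity.

## REFERENCES

[1] Barbour, A. D., Luczak, M. J. and Xia, A. (2018). Multivariate approximation in total variation, II: Discrete normal approximation. *Ann. Probab.* **46** 1405–1440.

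[2] Barbour, A. D. and Xia, A. (1999). Poisson perturbations. *ESAIM Probab. Statist.* **3** 131–150.

[3] Borell, C. (1982). Positivity improving operators and hypercontractivity. *Math. Z.* **180** 225–234.

[4] Chen, L. H. Y., Goldstein, L. and Shao, Q.-M. (2011). *Normal Approximation by Stein's Method*. Springer, Heidelberg.

[5] Goldstein, L. and Reinert, G. (1997). Stein's method and the zero bias transformation with application to simple random sampling. *Ann. Appl. Probab.* **7** 935–952.

[6] Dolgopyat, D. and Hafouta, Y. (2022). Edgeworth expansions for independent bounded integer valued random variables. *Stochastic Process. Appl.* **152** 486–532.

[7] Fang, X. (2014). Discretized normal approximation by Stein's method. *Bernoulli* **20** 1404–1431.

[8] Gamkrelidze, N. G. (1964). On a local limit theorem for lattice random variables. *Theory Probab. Appl.* **9** 662–664.

[9] Goldstein, L. and Xia, A. (2006). Zero biasing and a discrete central limit theorem. *Ann. Probab.* **34** 1782–1806.

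[10] Impagliazzo, R. and Naor, M. (1996). Efficient cryptographic schemes provably as secure as subset sum. *J. Cryptology* **9** 199–216.

[11] Jain, V., Sah, A. and Sawhney, M. (2021). Anticoncentration versus the number of subset sums. *Adv. Comb.* Paper No. 6.

[12] Kittle, S. and Kogler, C. (2026). On $L^p$ density of self-similar measures and Bernoulli convolutions. arXiv:2611.17277.

[13] Li, J. (2026). Multiplicative comparisons of Rényi entropies for weighted Bernoulli sums. arXiv:2609.01529.

[14] Mossel, E., Oleszkiewicz, K. and Sen, A. (2013). On reverse hypercontractivity. *Geom. Funct. Anal.* **23** 1062–1097.

[15] Mukhin, A. B. (1991). Local limit theorems for lattice random variables. *Theory Probab. Appl.* **36** 698–713.

[16] Prokhorov, Yu. V. (1952). A local theorem for densities. *Dokl. Akad. Nauk SSSR* **83** 797–800.

[17] Prokhorov, Yu. V. (1954). On a local limit theorem for lattice distributions. *Dokl. Akad. Nauk SSSR* **98** 535–538.

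[18] Regev, O. and Stephens-Davidowitz, N. (2024). A reverse Minkowski theorem. *Ann. of Math.* **199** 1–49.

[19] Röllin, A. and Ross, N. (2015). Local limit theorems via Landau–Kolmogorov inequalities. *Bernoulli* **21** 851–880.

[20] Samorodnitsky, A. (2020). An upper bound on $\ell_q$ norms of noisy functions. *IEEE Trans. Inform. Theory* **66** 742–748.

[21] Szewczak, Z. and Weber, M. (2022). Classical and almost sure local limit theorems. arXiv:2208.02700.
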